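# Structures interpretable in the rational order: classification and Thomas' conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the structures interpretable in $(\mathbb Q;<)$. Their automorphism groups are built from the trivial group by adding imaginaries, taking finite covers, and taking wreath products with a pure set, a dense linear order or a dense circular order. We deduce that each of these structures has finitely many first-order reducts. In particular, Thomas' conjecture holds for all stable finitely homogeneous structures and for all structures interpretable in a pure set.

## 1. Introduction

Structures are countable, and reducts are first-order reducts, counted up to interdefinability. The reducts of an $\omega$-categorical structure $M$ correspond to the closed groups between $\operatorname{Aut}(M)$ and $\operatorname{Sym}(M)$. Thomas [Th] conjectured that there are finitely many when $M$ is *finitely homogeneous*, that is, homogeneous in a finite relational language.

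Let $\mathcal I$ be the class of structures interpretable in $(\mathbb Q;<)$, in any dimension and any language. Allowing parameters gives the same class, since $\mathbb Q\cong\mathbb Q+1+\mathbb Q$.

### Previous results

Bodor [B1], building on Lachlan [L2], classified the $\omega$-categorical monadically stable structures and proved that they have finitely many reducts. In [B2] he extended both results to the class $\mathscr S$ of structures whose number of orbits on $n$-sets is not bounded below by $2^n/p(n)$ for any polynomial $p$. He also showed that $\mathscr S\subseteq\mathcal I$.

Simon [Si] classified the primitive $\omega$-categorical NIP structures of rank one, and these also have finitely many reducts. His class is incomparable with $\mathcal I$.

Bodirsky and Bodor [BB, §10] asked whether Thomas' conjecture holds for all $\omega$-stable finitely homogeneous structures, and for all structures interpretable in a pure set.

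### New results

**Theorem A.** *Every structure interpretable in $(\mathbb Q;<)$ has finitely many reducts.*

There is no hypothesis on rank, primitivity or orbit growth. Already $\mathbb N^2$ with its two coordinate equivalence relations lies in $\mathcal I$ but in none of the classes treated in [B1, B2, Si].

Lachlan [L1] proved that $\mathcal I$ contains every $\omega$-categorical $\omega$-stable structure whose strictly minimal sets are disintegrated. This includes every stable finitely homogeneous structure; see also [BBM]. Thus both questions of [BB] have positive answers.

**Corollary.** *Every stable finitely homogeneous structure has finitely many reducts. So does every disintegrated $\omega$-categorical $\omega$-stable structure, and every structure interpretable in a pure set.*

"Disintegrated" cannot be omitted: a pointed infinite-dimensional vector space over a finite field has infinitely many reducts [BCS].

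Theorem A rests on a classification of $\mathcal I$. Let $G$ be a closed oligomorphic group on $Z$. An *extension* of $G$ is a closed group $G'$ on a set $Z\sqcup Y$ that preserves $Z$ and induces exactly $G$ on it. We use three kinds.

* **Imaginary extension.** $Y$ is a $G$-set with open stabilizers and finitely many orbits, and $G'$ is $G$ acting on $Z\sqcup Y$.
* **Finite extension.** There is a $G'$-equivariant finite-to-one map $Y\to Z$.
* **Wreath extension.** Let $\rho$ be equality, the linear order or the circular order on $\mathbb Q$. Let $O\subseteq Z$ be invariant, with an equivariant fixed-point-free involution $o\mapsto\bar o$. Let $Y$ be $O\times\mathbb Q$ with $(o,q)$ identified with $(\bar o,-q)$. Then $G'$ consists of all permutations that induce an element of $G$ on $Z$ and preserve the two relations
$$\{(o,[o,q])\},\qquad \{(o,[o,q_1],\dots,[o,q_r]):\rho(q_1,\dots,q_r)\}.$$

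In a wreath extension, $G'=N\rtimes G$, where $N$ is the product of one copy of $\operatorname{Aut}(\mathbb Q;\rho)$ for each pair $\{o,\bar o\}$, and $g[o,q]=[go,q]$. Consequently:

> **(1.1)** A closed subgroup of $G'$ that contains $N$ and induces a dense subgroup of $G$ equals $G'$.

**Theorem B.** *A structure $M$ is interpretable in $(\mathbb Q;<)$ if and only if $\operatorname{Aut}(M)$ is the restriction to an invariant subset of a group obtained from the trivial group on one point by finitely many imaginary, finite and wreath extensions. The restriction map can be taken to be an isomorphism of topological groups.*

We do not list the finite extensions explicitly. On their smaller classes, the descriptions in [B1, B2] are more explicit.

### Sources of the method

Analysis by rank one sets and finite covers comes from the stable theory [CHL, L1, Hr]. Triviality and coordinatization results for NIP structures appear in [Si, OS]. The results of [OS] assume finite homogeneity, which reducts need not inherit, so we prove what we need directly. The use of chain conditions on covers goes back to [AZ]. Our use of extreme amenability is a form of the canonization method of [BPT].

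## 2. Preliminaries

Put $\Gamma=\operatorname{Aut}(\mathbb Q;<)$. Subscripts consisting of points or finite sets denote pointwise stabilizers. A *Cameron group* is a permutation group isomorphic to the automorphism group of $\mathbb Q$ with equality, linear order, circular order, betweenness or separation. These relations have arity at most four. For a Cameron group $G$, put $G^+=G$ in the first three cases. In the last two, let $G^+$ be the orientation-preserving subgroup of index two.

We use the following theorems.

* **Cameron [Ca].** A closed group on a countably infinite set that is transitive on $n$-subsets for every $n$ is a Cameron group.
* **Pestov [Pe].** Every continuous action of $\Gamma$ on a nonempty compact Hausdorff space has a fixed point. The same follows for $\Gamma_S\cong\Gamma^{|S|+1}$, for finite $S\subseteq\mathbb Q$.
* **Finite length [BFKM, §4.1].** Over any field, the permutation module of $\Gamma$ on the $k$-subsets of $\mathbb Q$ has finite length.
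* **Scott's lemma [Sc].** A subdirect product of finitely many nonabelian finite simple groups is a direct product of full diagonal subgroups. In particular, it is determined by its projections to pairs of coordinates.

### Imaginaries and supports

It is standard that $M\in\mathcal I$ exactly when $\Gamma$ acts on $M$ by automorphisms, with open stabilizers and finitely many orbits. Fix such an $M$ and such an action, and put $H=\operatorname{Aut}(M)$.

An *invariant set* is an $H$-set with open stabilizers and finitely many orbits. We identify these with $\emptyset$-definable sets in $M^{eq}$, taking disjoint copies when needed. Letters $a,b,c,\dots$ denote elements of $M^{eq}$, and $ab$ denotes a pair. *Conjugate over $c$* means conjugate under $H_c$. A subset of an invariant set is $c$-definable exactly when it is $H_c$-invariant. "Definable" allows parameters, and $\ulcorner D\urcorner$ is the code of $D$. Algebraic closure is taken in $M^{eq}$. For invariant $Z$, let $H^Z$ be the closure of the group induced by $H$ on $Z$.

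The open subgroups of $\Gamma$ are exactly the groups $\Gamma_S$ with $S$ finite. So every $a$ has a unique finite *support* $\operatorname{supp}(a)\subseteq\mathbb Q$ with $\Gamma_a=\Gamma_{\operatorname{supp}(a)}$. As a $\Gamma$-set, the orbit of $a$ is the set of subsets of $\mathbb Q$ of size $|\operatorname{supp}(a)|$. Hence:

* $\operatorname{supp}(ab)=\operatorname{supp}(a)\cup\operatorname{supp}(b)$.
* If $a\in\operatorname{acl}(b)$, then $\operatorname{supp}(a)\subseteq\operatorname{supp}(b)$.
* In an invariant set, supports have bounded size, and only finitely many elements are supported in a given finite set.
* If $a\notin\operatorname{acl}(c)$, some conjugate of $a$ over $c$ has a support point outside $\operatorname{supp}(c)$.

An invariant set has finitely many $\operatorname{acl}(c)$-definable subsets, because they are all $\Gamma_{\operatorname{supp}(c)}$-invariant. The minimal nonempty ones are the *strong types over $c$*.

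### Rank

We use the rank of Cherlin and Hrushovski [CH, §2.2.1]; see also [Si, §2.4]. It is automorphism invariant and has the following properties. The last is its defining clause, written for elements.

* **(R1)** $\operatorname{rk}(a/c)=0$ iff $a\in\operatorname{acl}(c)$. Also $\operatorname{rk}(a/cd)\le\operatorname{rk}(a/c)$.
* **(R2)** Given $a,c,d$, some conjugate $a'$ of $a$ over $c$ has $\operatorname{rk}(a'/cd)=\operatorname{rk}(a/c)$.
* **(R3)** $\operatorname{rk}(ab/c)=\operatorname{rk}(a/bc)+\operatorname{rk}(b/c)$ when the right side is finite.
* **(R4)** If $\operatorname{rk}(a/c)\ge n+1$, there are $d$ and $e\in\operatorname{acl}(acd)\setminus\operatorname{acl}(cd)$ with $\operatorname{rk}(a/cde)\ge n$.

**Lemma 2.1.**

1. *All ranks are finite.*
2. *If $a\in\operatorname{acl}(cu)\setminus\operatorname{acl}(c)$, there are $d$ and $e\in\operatorname{acl}(acd)$ such that $\operatorname{rk}(e/cd)=1$ and $\operatorname{rk}(v/cd)=\operatorname{rk}(v/c)$ for all $v\in\operatorname{acl}(cu)$.*
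3. *A definable equivalence relation on a set of rank one has only finitely many infinite classes.*

*Proof.* (1) We show by induction that if $\operatorname{rk}(a/c)\ge n$, some conjugate of $a$ over $c$ has at least $n$ support points outside $\operatorname{supp}(c)$. For the step, take $d,e$ from (R4). Conjugating over $cd$, assume that $e$ has a support point $s\notin\operatorname{supp}(cd)$. By induction, some conjugate $a'$ of $a$ over $cde$ has $n$ support points outside $\operatorname{supp}(cde)$. As $e\in\operatorname{acl}(a'cd)$, also $s\in\operatorname{supp}(a')$.

(2) Let $\operatorname{rk}(a/c)=n+1$ and take $d,e$ from (R4). Then
$$n+1\ge\operatorname{rk}(a/cd)=\operatorname{rk}(a/cde)+\operatorname{rk}(e/cd)\ge n+1.$$
So $\operatorname{rk}(e/cd)=1$, and $\operatorname{rk}(d/ca)=\operatorname{rk}(d/c)$ by (R3). By (R2), conjugate $de$ over $ca$ so that $\operatorname{rk}(d/cu)=\operatorname{rk}(d/c)$. Now apply (R1) and (R3).

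(3) Let $c$ define the set and the relation. Otherwise some infinite class has code $e\notin\operatorname{acl}(c)$. It contains some $y\notin\operatorname{acl}(ce)$, and then $\operatorname{rk}(y/c)\ge2$. ∎

## 3. Algebraic closure is distributive

**Lemma 3.1.** *If $\operatorname{rk}(y/c)=1$ and $y\in\operatorname{acl}(cab)$, then $y\in\operatorname{acl}(ca)$ or $y\in\operatorname{acl}(cb)$.*

*Proof.* Take a counterexample $(c,y,a,b)$ minimizing $\operatorname{rk}(a/c)+\operatorname{rk}(b/c)$. Both ranks are positive.

Suppose $\operatorname{rk}(a/c)\ge2$. By Lemma 2.1(2) with $u=yab$, we may enlarge $c$ so that some $e\in\operatorname{acl}(ca)$ has rank one over $c$. If $y\in\operatorname{acl}(ceb)$, then $(c,y,e,b)$ is a smaller counterexample. Otherwise $(ce,y,a,b)$ is one. The same applies to $b$. So, over $c$, the elements $a,b,y$ have rank one, each is algebraic over the other two, and none is algebraic over just one other.

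Put $x_0=a$. For $i=1,\dots,n$, choose $b_i,x_i$ so that $(x_{i-1},b_i,x_i)$ is conjugate over $c$ to $(a,b,y)$ for odd $i$ and to $(y,b,a)$ for even $i$. We can arrange $b_i\notin\operatorname{acl}(cx_0b_1\dots b_{i-1})$. Write $c_i=(c,x_0,(b_j)_{j\ne i})$. Additivity gives $b_i\notin\operatorname{acl}(c_i)$. Following the chain from its two ends gives $x_{i-1},x_i\in\operatorname{acl}(c_ix_n)$, so $b_i\in\operatorname{acl}(c_ix_n)$.

Conjugate the whole configuration over $cx_0$ so as to maximize $|\operatorname{supp}(cx_0b_1\dots b_n)|$. Then each $b_i$ has a support point $s_i\notin\operatorname{supp}(c_i)$, since otherwise conjugating over $c_i$ would increase this number. The $s_i$ are distinct, and all lie in $\operatorname{supp}(x_n)$. This is impossible for large $n$, since $x_n$ is conjugate to $a$ or to $y$. ∎

A *chart* on $\operatorname{acl}(u)$ assigns a finite set $\chi(a)$ to each $a\in\operatorname{acl}(u)$ so that
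$$|\chi(a)|=\operatorname{rk}(a),\qquad \chi(ab)=\chi(a)\cup\chi(b).$$
In a chart, $\operatorname{rk}(a/b)=|\chi(a)\setminus\chi(b)|$. In particular, $a\in\operatorname{acl}(b)$ iff $\chi(a)\subseteq\chi(b)$.

**Lemma 3.2.** *Every $\operatorname{acl}(u)$ has a chart.*

*Proof.* Let $r=\operatorname{rk}(u)$ and let $c_0$ be empty. For $j=1,\dots,r$, apply Lemma 2.1(2) with $a=u$ and $c=c_{j-1}$ to obtain $d_j,e_j$. Put $c_j=c_{j-1}d_je_j$, so that $\operatorname{rk}(u/c_j)=r-j$. Define
$$\chi(a)=\{j:e_j\in\operatorname{acl}(c_{j-1}d_ja)\}.$$
By (R3), $\operatorname{rk}(a/c_{j-1})-\operatorname{rk}(a/c_j)$ is $1$ if $j\in\chi(a)$ and $0$ otherwise. Summing gives $|\chi(a)|=\operatorname{rk}(a)$. The union rule is Lemma 3.1. ∎

Call the sets $\operatorname{acl}(a)$ *flats*. The join of $\operatorname{acl}(a)$ and $\operatorname{acl}(b)$ is $\operatorname{acl}(ab)$. Ranks of flats are computed using generators.

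**Proposition 3.3.** *The flats form a distributive lattice, and each contains finitely many flats. If $A\subsetneq B$ are flats, some flat $E$ with $A\subseteq E\subseteq B$ has $\operatorname{rk}(E/A)=1$.*

*Proof.* Fix $a,b$. On the orbit of $(a,b)$, define
$$(a_1,b_1)\sim(a_2,b_2)\iff\chi(a_1)\cap\chi(b_1)=\chi(a_2)\cap\chi(b_2),$$
using any chart defined on these four elements. By inclusion–exclusion, the size of the symmetric difference of the two sides is determined by the ranks of subtuples of $a_1b_1a_2b_2$. So $\sim$ does not depend on the chart and is $H$-invariant. It is an equivalence relation, since finitely many elements always lie in a common chart. Let $e\in M^{eq}$ be the class of $(a,b)$.

The conjugates of $e$ over $a$ are classes of pairs $(a,b')$. Common charts show that there are at most $2^{\operatorname{rk}(a)}$ of them. So $e\in\operatorname{acl}(a)$, and similarly $e\in\operatorname{acl}(b)$. Thus $\chi(e)\subseteq\chi(a)\cap\chi(b)$.

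By (R2), choose $a'b'$ conjugate to $ab$ over $e$ with $\operatorname{rk}(a'b'/ab)=\operatorname{rk}(ab)-\operatorname{rk}(e)$. In a common chart, $\chi(ab)\cap\chi(a'b')$ has size $\operatorname{rk}(e)$. It contains $\chi(a)\cap\chi(b)$, since $(a,b)\sim(a',b')$. Hence
$$\chi(e)=\chi(a)\cap\chi(b),$$
and by cardinality this holds in every chart defined on $a,b$. It follows that $\operatorname{acl}(e)=\operatorname{acl}(a)\cap\operatorname{acl}(b)$. So a chart embeds the lattice of flats in its domain into a finite Boolean lattice.

Finally, let $A=\operatorname{acl}(c)\subsetneq B=\operatorname{acl}(a)$. Lemma 2.1(2) gives a flat $D\supseteq A$ with $\operatorname{rk}(B/D)=\operatorname{rk}(B/A)-1$. A chart shows that $\operatorname{rk}(B/B\cap D)=\operatorname{rk}(B/D)$. Take $E=B\cap D$. ∎

## 4. Sets of rank one

A *geometry over $b$* is a $b$-definable set $Y$ that is a strong type of rank one over $b$ and satisfies $y'\notin\operatorname{acl}(by)$ for all distinct $y,y'\in Y$.

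**Theorem 4.1.** *Let $Y$ be a geometry over $b$. The closure $G$ of $H_b|_Y$ is a Cameron group. If $\operatorname{acl}(bc)\cap Y=\emptyset$, the closure of $H_{bc}|_Y$ contains $G^+$.*

In this section $b$ is tacitly included in every tuple of parameters. Lemma 3.1 gives:

> **(N)** If $y\in Y$ is algebraic over $c_1\dots c_n$, it is algebraic over some $c_i$. If that $c_i$ lies in $Y$, then $y=c_i$.

Suppose every definable subset of $Y$ is finite or cofinite. Then, for every $c$, all points of $Y\setminus\operatorname{acl}(c)$ are conjugate over $c$. By (N) and induction, $H_c$ is highly transitive on $Y$ whenever $\operatorname{acl}(c)\cap Y=\emptyset$, and the theorem follows. So assume from now on that $Y$ has an infinite, coinfinite definable subset.

**Lemma 4.2.** *Some nonempty definable $J\subseteq Y$ carries a definable dense linear order without endpoints, such that every definable subset of $J$ is a finite union of points and open intervals with endpoints in $J\cup\{\pm\infty\}$.*

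*Proof.* **Step 1: splittings.** A *splitting* consists of a parameter $c$, two strong types $U\subseteq Y$ and $V$ of rank one over $c$, and an $\operatorname{acl}(c)$-definable relation $R\subseteq U\times V$, such that both $R$ and its complement in $U\times V$ contain a pair of rank two over $c$.

The last condition says that $R_v=\{u:R(u,v)\}$ is infinite and coinfinite in $U$ for some, equivalently every, $v\in V$. It is also equivalent to the same statement about the sets $R^u=\{v:R(u,v)\}$.

Splittings exist. Take a minimal flat $C'\ni b$ defining an infinite, coinfinite set $E\subseteq Y$. Let $\operatorname{acl}(c)$ be a maximal proper subflat of $C'$ containing $b$. Then $U=Y\setminus\operatorname{acl}(c)$ is a strong type over $c$. The code of $E\cap U$ has rank one over $c$, by Proposition 3.3. Let $V$ be its strong type and let $R$ be membership.

Every splitting has the following property, and the symmetric one for the sets $R^u$.

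> **(†)** The equivalence relation "$R_v\triangle R_{v'}$ is finite" on $V$ has finite classes.

Indeed, suppose one class is infinite. Then all are, as $V$ is a strong type. By Lemma 2.1(3) there are finitely many classes, so there is only one. Choose $u\in U$, then $v\in R^u\setminus\operatorname{acl}(cu)$, and then $v'\in V\setminus R^u$ outside $\operatorname{acl}(cuv)$. By additivity, $u\notin\operatorname{acl}(cvv')$. So $R_v\setminus R_{v'}$ is infinite, a contradiction.

**Step 2: minimal dimension.** For a nonempty definable set $D$, choose a finite $S$ such that $D$ is $\Gamma_S$-invariant, and put
$$\dim D=\max_{a\in D}|\operatorname{supp}(a)\setminus S|.$$
This is independent of $S$, since $\Gamma_S$ can move finitely many points outside $S$ off any finite set. Dimension is monotone, and it is positive exactly on infinite sets. Fix a splitting minimizing $\dim U+\dim V$.

*Every infinite definable $V'\subseteq V$ has dimension $\dim V$.* To see this, take $c'$ extending $c$ and defining $V'$, and an infinite strong type $V_1\subseteq V'$ over $c'$. For some infinite strong type $U_1\subseteq U$ over $c'$, the restriction of $R$ to $U_1\times V_1$ is a splitting. Otherwise all $R_v$ with $v\in V_1$ would agree up to finite sets, contrary to (†). Minimality gives the assertion. The same holds for subsets of $U$.

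Put $S=\operatorname{supp}(c)$, so that $U,V,R$ are $\Gamma_S$-invariant. Support points outside $S$ are called *free*. An element of $U$ is *generic* if it has $\dim U$ free points, and likewise for $V$. Write $a[s\to t]$ for the $\Gamma_S$-conjugate of $a$ obtained by moving its free point $s$ to $t$ without meeting another point of $S\cup\operatorname{supp}(a)$. The truth of $R(u,v)$ depends only on the $\Gamma_S$-orbits of $u$ and $v$ and on the relative order of their free points.

**Step 3: walls.** A *wall at $s$* is a pair of generic elements $u\in U$, $v\in V$ whose only common free point is $s$, such that $R(u,v[s\to t])$ has opposite values for $t$ just below and just above $s$. It is equivalent to move the point of $u$ instead.

*Every generic element of $U$ or $V$ belongs to a wall at each of its free points.* By symmetry, consider $v\in V$ and its free point $s$. By (†), we can choose $s'$ slightly above $s$ so that $R_v\triangle R_{v[s\to s']}$ is infinite. By Step 2, this set contains a generic $u$ whose free points avoid $\operatorname{supp}(v)\cup\{s'\}$.

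The value of $R(u,v[s\to t])$ is constant on each interval of $[s,s']\setminus\operatorname{supp}(u)$, and it differs at $s$ and $s'$. So it differs on the two sides of some $t\in\operatorname{supp}(u)$. Then $(u,v[s\to t])$ is a wall at $t$. Apply an element of $\Gamma_S$ taking $v[s\to t]$ back to $v$.

**Step 4: $\dim U=\dim V=1$.** Fix a wall $(u,v)$ at $s$. Choose pairwise disjoint open intervals $I_t$, disjoint from $S$, around the free points $t$ of $uv$. For each free point $t$ of $v$, choose a wall $(u_t,v)$ at $t$, and points $t^-<t<t^+$ in $I_t$ with $[t^-,t^+]\cap\operatorname{supp}(u_t)=\{t\}$. Put
$$V_0=\bigcap_t\left(R^{u_t[t\to t^-]}\triangle R^{u_t[t\to t^+]}\right),$$
where $t$ ranges over the free points of $v$.

Every element of $V_0$ has a free point in each of these $\dim V$ intervals $[t^-,t^+]$, and so has no other free points. Moreover, $V_0$ contains $v$. It therefore contains $v[s\to r]$ for all $r$ near $s$, since $s$ is outside the supports of its defining parameters.

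Consider the definable equivalence relation $R^{u'}\cap V_0=R^{u''}\cap V_0$ on $U$. For $r_1<r_2$ near $s$, the elements $u[s\to r_1]$ and $u[s\to r_2]$ are inequivalent: they are separated by $v[s\to r]$ with $r_1<r<r_2$.

Suppose $u$ has a second free point $t$. No element of $V_0$ has a support point in $I_t$, so moving $t$ within $I_t$ preserves the class of $u[s\to r]$. This gives infinitely many infinite classes, contrary to Lemma 2.1(3). So $\dim U=1$, and symmetrically $\dim V=1$.

**Step 5: the order.** Write $\tau(a)$ for the free point of a generic element. The map $\tau$ has finite fibres on $U$ and on $V$. For $D\subseteq U$, put $D_t=\{x\in D:\tau(x)=t\}$, and define $D_{<t}$ and $D_{>t}$ similarly.

Choose a definable $D\subseteq U$ and $t\notin S\cup\operatorname{supp}\ulcorner D\urcorner$ so that $D_t$ is nonempty and as small as possible. Take $x_0\in D_t$ and a wall $(x_0,v)$ at $t$. Take an interval $I=(t^-,t^+)$ around $t$, with rational endpoints, whose closure avoids $S\cup\operatorname{supp}\ulcorner D\urcorner$. Put $v_r=v[t\to r]$ and
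$$J=\{x\in D\cap(R_{v_{t^-}}\triangle R_{v_{t^+}}):\tau(x)\in I\}.$$
Every element of the symmetric difference has its free point in $[t^-,t^+]$. So the last condition removes only finitely many elements, and $J$ is definable. It contains $x_0$, and the support of its code avoids $I$. Hence all $J_r$ with $r\in I$ have the same, minimal, size.

Let $w\in V$. Applying minimality to $J\cap R_w$, we see that each $J_r$ with $r\notin\operatorname{supp}(w)$ is contained in $R_w$ or disjoint from it. By $\Gamma$-invariance:

* if $w$ has no support point in $I$, then $J\cap R_w$ is $\emptyset$ or $J$;
* if $\tau(w)=r\in I$, then outside $J_r$ the set $J\cap R_w$ agrees with one of $\emptyset$, $J$, $J_{<r}$, $J_{>r}$.

Since $(x_0,v)$ is a wall, after complementing $R$ if necessary we may assume that every $v_r$ with $r\in I$ gives $J_{<r}$.

The set $V_<$ of those $w$ giving some $J_{<r}$ is definable. Indeed, it consists of the $w$ for which $J\cap R_w$ is infinite, coinfinite in $J$, and comparable with $J\cap R_v$ under inclusion modulo finite sets. For $x,x'\in J$,
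$$\tau(x)<\tau(x')\iff\text{infinitely many }w\in V_<\text{ satisfy }x\in R_w,\ x'\notin R_w.$$
For the forward direction use the $v_r$. For the converse, every such $w$ satisfies $\tau(x)\le\tau(w)\le\tau(x')$.

So this preorder is definable, say over $c'$. The elements of each finite class $J_r$ are interalgebraic over $c'$. Applying (N) to a class disjoint from $\operatorname{acl}(c')$ shows that the classes are singletons. Thus $\tau:J\to I$ is an order isomorphism. Every definable subset of $J$ is $\Gamma_{S'}$-invariant for some finite $S'$, and so is a finite union of points and intervals. ∎

*Proof of Theorem 4.1.* An *arc* is an ordered set $J$ as in Lemma 4.2 with no point algebraic over the code $c_J$ of $(J,<)$. Arcs exist: cut the set from Lemma 4.2 at its finitely many algebraic points. They cover $Y$, because $H_b$ is transitive on $Y$. By (N), open intervals of arcs are arcs. Also by (N), a common point of arcs $J,J'$ is not algebraic over $c_Jc_{J'}$, so arcs that meet have infinite intersection.

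> **(A)** If an arc $J$ is disjoint from $\operatorname{acl}(c)$, any two increasing $n$-tuples from $J$ are conjugate over $c$.

It suffices to move one entry while preserving the order. Let $c'$ consist of $c$, $c_J$ and the other entries. By (N), these entries are the only points of $J\cap\operatorname{acl}(c')$. So they are the only possible boundary points of a $c'$-definable subset of $J$. This proves (A).

For finite $F\subseteq Y$, write $y\sim_Fy'$ if $y,y'$ are joined by a finite chain of arcs avoiding $F$ in which consecutive arcs meet. This is an $F$-definable equivalence relation on $Y\setminus F$ with infinite classes. By Lemma 2.1(3) it has finitely many classes. Since $Y$ is a strong type, $\sim_\emptyset$ has only one.

Fix an arc $J_0$ and a finite set $F\subseteq Y$. By (N) and (A), for any arc $J$ we can move $F\cap J$ to any subset of $J$ of the same size, while fixing $F\setminus J$. If $y\in F\setminus J_0$, take a chain of arcs $J_0,\dots,J_k$ with $y\in J_k$. For $i=k,\dots,1$, move the current points in $J_i$ into $J_i\cap J_{i-1}$. Every point that is moved ends in $J_0$, so the number of points in $J_0$ increases.

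Thus $F$ is conjugate to a subset of $J_0$. By (A), $H_b$ is transitive on the $n$-subsets of $Y$ for every $n$. So $G$ is a Cameron group.

Now suppose $\operatorname{acl}(c)\cap Y=\emptyset$. The equality, linear order or circular order defining $G^+$ is $\operatorname{acl}(b)$-definable. Adding its code to $c$, we may assume $H_c|_Y\le G^+$.

Let $F\subseteq Y$ be finite. Each orbit of $G^+_F$ on $Y\setminus F$ is infinite, and $G^+_F$ is transitive on its two-element subsets. The relation $\sim_F$ is $G_F$-invariant by density, and it has finitely many classes. So each such orbit lies in one class. Since $\operatorname{acl}(cF)\cap Y=F$, (A) shows that each class lies in one $H_{cF}$-orbit. By induction on length, tuples conjugate under $G^+$ are therefore conjugate under $H_c$. ∎

**Corollary 4.3.** *Let $Z,Y$ be disjoint invariant sets, and let $\pi:Y\to Z$ be equivariant. Suppose that*

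1. *each nonempty fibre $Y_b$ is a strong type of rank one over $b$;*
2. *$y\notin\operatorname{acl}(\pi(y)w)$ whenever $y\in Y$ and $w\in(Z\cup Y)\setminus\{y\}$.*

*Then each nonempty $Y_b$ is a geometry over $b$, with Cameron group $G(b)$, and $H^{Z\cup Y}$ contains $\prod_bG(b)^+$, acting trivially on $Z$.*

*Proof.* The first assertion is immediate. If $c$ is a finite tuple from $(Z\cup Y)\setminus Y_b$, then $\operatorname{acl}(bc)\cap Y_b=\emptyset$ by (2) and Lemma 3.1. By Theorem 4.1, every element of $G(b)^+$, extended by the identity, lies in $H^{Z\cup Y}$. These elements generate a dense subgroup of the product. ∎

## 5. Proof of Theorem B

We will use the following observation.

> **(5.1)** If a closed group on $Z\sqcup Y$ preserves $Z$ and commutes with a finite-to-one map $Y\to Z$, then it induces a closed group on $Z$.

Indeed, suppose the restrictions of a sequence converge to a permutation of $Z$. Since the fibres are finite, a diagonal argument gives a subsequence converging to a permutation of $Z\sqcup Y$.

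### Constructing the extensions

Let $M\in\mathcal I$. A flat $p$ is *prime* if it has exactly one maximal proper subflat $p^-$. By Proposition 3.3:

* $\operatorname{rk}(p/p^-)=1$;
* every flat is the join of its finitely many primes;
* a prime contained in a finite join is contained in one of the terms.

In particular, each prime lies in $\operatorname{acl}(x)$ for some $x\in M$. So there are finitely many orbits of primes, say $P_1,\dots,P_n$ in order of nondecreasing rank. We regard them as invariant sets. A prime, as an imaginary, is interalgebraic with each of its generators.

Start with a one-point invariant set. Suppose we have reached $H^Z$, where $Z$ contains $P_1,\dots,P_{i-1}$ and is algebraic over their union.

For $p\in P_i$, let $Y(p)$ be its strong type over $p^-$. Every $q\in Y(p)$ has $q^-=p^-$, so these sets partition $P_i$. Let $B$ be the invariant set of their codes, and let $\pi(p)=\ulcorner Y(p)\urcorner$. This code belongs to $p^-$ and determines $p^-$ setwise, so $\operatorname{acl}(\pi(p))=p^-$. Distinct members of $P_i$ have equal rank and are therefore incomparable. Hence each fibre $Y_b=\pi^{-1}(b)$ is a geometry over $b$. The corresponding Cameron groups $G(b)$ all have the same type.

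If they are symmetric groups, put $O=B\times\{0,1\}$. Otherwise, let $O$ consist of the pairs $(b,\sigma)$, where $\sigma$ is one of the two mutually reverse linear or circular orders defining $G(b)^+$. The involution exchanges the two elements over $b$.

We make three extensions.

1. Adjoin the finite sets $\{q\text{ prime}:q\subseteq p^-\}\subseteq Z$, for $p\in P_i$. This is an imaginary extension.
2. Adjoin $B\sqcup O$, which maps finite-to-one to those finite sets. By (5.1), this is a finite extension. Call the resulting set $Z'$.
3. Adjoin $P_i$.

We check that the last is a wreath extension. Corollary 4.3 applies to $\pi:P_i\to Z'$. Indeed, a failure of condition (2) would place some $p\in P_i$ inside $p^-$, inside another member of $P_i$, or inside a member of some $P_j$ with $j<i$. All three are impossible by rank.

For each $b$, choose one $o\in O$ over $b$ and identify $Y_b$ with $\mathbb Q$, respecting the order given by $o$ if there is one. Use the negated identification for $\bar o$. Then $H$ preserves the two relations defining the wreath extension of $H^{Z'}$. By Corollary 4.3, $H^{Z'\cup P_i}$ contains its subgroup $N$. By (1.1), it is the whole wreath extension.

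After treating all the $P_i$, adjoin the finite sets of primes contained in $\operatorname{acl}(x)$, for $x\in M$. Then adjoin $M$, which maps finite-to-one to these sets. We obtain invariant sets
$$Z_0\subseteq Z_1\subseteq\dots\subseteq Z_m,\qquad |Z_0|=1,\quad M\subseteq Z_m, \tag{5.2}$$
with each $H^{Z_{i+1}}$ an extension of $H^{Z_i}$ of one of the three kinds. Since $M\subseteq Z_m\subseteq M^{eq}$, restriction to $M$ is a topological isomorphism $H^{Z_m}\to H$.

### The converse

Suppose $\Gamma$ acts on $Z$ by elements of $G$, with open stabilizers and finitely many orbits. It suffices to find such an action for each extension $G'$. For imaginary extensions this is clear.

Consider a wreath extension. No $\gamma\in\Gamma$ maps $o$ to $\bar o$: these have the same support, which $\gamma$ would have to fix pointwise. So there is a $\Gamma$-invariant set $O^+$ containing one element of each pair. Put $\gamma[o,q]=[\gamma o,\gamma q]$ for $o\in O^+$.

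Consider a finite extension, with compact kernel $W$. Let $\Lambda$ be the compact space of choices of a linear order on each fibre. The continuous surjection $G'\to G$ of Polish groups is open, so $G$ acts continuously on $\Lambda/W$. By Pestov's theorem, $\Gamma$ fixes some $W\lambda$. Thus each $\gamma$ has a lift to $G'$ preserving $\lambda$. This lift maps the $k$-th point over $z$ to the $k$-th point over $\gamma z$. These lifts form the required action. ∎

## 6. Kernels of finite extensions

**Proposition 6.1.** *Let $Y\to Z$ be an equivariant finite-to-one map of invariant sets, with fibres $Y_z$. The compact group $\Phi=\prod_{z\in Z}\operatorname{Sym}(Y_z)$ has finitely many closed $\Gamma$-invariant subgroups.*

*Proof.* **Chains have bounded length.** Call a compact group with a $\Gamma$-action *short* if its chains of closed invariant subgroups have bounded length. Shortness passes to group extensions, because nested subgroups with the same intersection with the kernel and the same image are equal.

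The group $\Gamma_z$ fixes the finite set $Y_z$ pointwise. So $\Phi$ is a finite product of groups $\Sigma^\Omega$, where $\Sigma$ is finite, $\Omega$ is the set of $k$-subsets of $\mathbb Q$ for some $k$, and $\Gamma$ permutes the coordinates. We show that $\Sigma^\Omega$ is short by induction on $|\Sigma|$. We may assume that $\Sigma$ is simple.

If $\Sigma=\mathbb Z/p$, taking annihilators gives an order-reversing bijection between the closed invariant subgroups and the submodules of $\mathbb F_p[\Omega]$. The finite length theorem applies.

If $\Sigma$ is nonabelian, an invariant subgroup has the same projection $\Sigma_0$ to every coordinate. There are finitely many proper subgroups $\Sigma_0$, and each $\Sigma_0^\Omega$ is short by induction. If $\Sigma_0=\Sigma$, Scott's lemma shows that a closed invariant subgroup is determined by its projections to pairs of coordinates. There are finitely many possibilities, since $\Gamma$ has finitely many orbits on $\Omega^2$. Thus $\Phi$ is short.

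**Finiteness.** For finite $S\subseteq\mathbb Q$, let $r_S$ be the projection of $\Phi$ to the finitely many coordinates supported in $S$. For a closed invariant subgroup $W$, let $W(S)$ be its subgroup of $\Gamma_S$-fixed elements. The group $\Phi(S)$ is finite, because $\Gamma_S$ has finitely many orbits on $Z$. Each nonempty fibre of $r_S|_W$ is compact and $\Gamma_S$-invariant. Pestov's theorem therefore gives
$$r_S(W)=r_S(W(S)). \tag{6.1}$$

Suppose $W_1,W_2,\dots$ are distinct closed invariant subgroups. After passing to a subsequence, $W_j(S)$ is eventually constant for each $S$, say equal to $V_S$. The $V_S$ form a directed family permuted by $\Gamma$. So the closure $V$ of their union is an invariant subgroup.

By the ascending chain condition, $V$ is topologically generated by the $\Gamma$-translates of a single $V_S$. Hence $V\le W_j$ for large $j$.

The closed invariant subgroups
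$$V^{[n]}=\{g\in\Phi:r_S(g)\in r_S(V)\text{ whenever }|S|=n\}$$
decrease and have intersection $V$. By the descending chain condition, $V=V^{[n]}$ for some $n$. Fix $S$ of size $n$. For large $j$, (6.1) gives $r_S(W_j)=r_S(V_S)\subseteq r_S(V)$. Since $\Gamma$ is transitive on $n$-sets, $W_j\le V^{[n]}=V$.

So $W_j=V$ for all large $j$, a contradiction. ∎

## 7. Proof of Theorem A

Call a permutation group *finitely related* if it is the automorphism group of finitely many relations. An oligomorphic group is finitely related exactly when it equals its *$n$-closure* for some $n$. The $n$-closure is the group of all permutations preserving each of its orbits on $n$-tuples.

**Proposition 7.1.** *If $M\in\mathcal I$, then $H=\operatorname{Aut}(M)$ is finitely related.*

*Proof.* An imaginary extension $G'$ of $G$ is finitely related if and only if $G$ is. To see this, write each new orbit as the image of an orbit on some $Z^k$ under an equivariant map. In one direction, add the graphs of these maps to relations defining $G$. In the other, pull back relations defining $G'$, and add the domains and kernels of the maps.

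Now argue along (5.2). Imaginary steps have just been treated, and wreath steps preserve finite relatedness by definition.

Consider a finite step from $G$ to $G'$, with $\Phi$ as in Proposition 6.1. For large $n$, the $n$-closure $G'^{(n)}$ preserves the finite-to-one map and induces exactly $G$ on the base. The kernels $G'^{(n)}\cap\Phi$ form a decreasing chain of closed $\Gamma$-invariant subgroups with intersection $G'\cap\Phi$. By Proposition 6.1 the chain stabilizes. For large $n$, the groups $G'\le G'^{(n)}$ thus have the same image and kernel, so they are equal.

Hence $H^{Z_m}$ is finitely related. It is an imaginary extension of $H$, so $H$ is finitely related too. ∎

**Corollary 7.2.** *If $G$ is the automorphism group of a structure in $\mathcal I$ and $z$ is a finite tuple, then the intersection $L$ of all closed finite-index subgroups of $G_z$ is open.*

*Proof.* Each of these subgroups is open. Each contains the image of $\Gamma_{\operatorname{supp}(z)}$, since that group has no proper open subgroup of finite index. So $L$ is the automorphism group of a structure interpretable with parameters in $(\mathbb Q;<)$. By Proposition 7.1, it equals its $n$-closure for some $n$.

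Since $L$ is normal in $G_z$, the group $G_z$ permutes the finitely many $L$-orbits on $n$-tuples. The kernel of this action is $L$. Thus $L$ is closed and of finite index, hence open. ∎

**Proposition 7.3.** *Let $K_1,K_2,\dots$ be closed subgroups of $H$ containing the image of $\Gamma$. Suppose that, for each $n$, the groups $K_j$ and $H$ have the same orbits on $M^n$ for all large $j$. Then $K_j=H$ for all large $j$.*

*Proof.* On any given invariant set, $K_j$ and $H$ eventually have the same orbits. Also, $K_j$ is the automorphism group of a structure in $\mathcal I$, so the preceding sections apply to it.

We show along (5.2) that $K_j^{Z_i}=H^{Z_i}$ for all large $j$. For $i=m$ this proves the proposition. The case $i=0$ and the imaginary steps are clear. For the other steps, write $Z=Z_i$ and $Z'=Z_{i+1}=Z\sqcup Y$, and assume $K_j^Z=H^Z$ for all large $j$.

**Wreath steps.** By construction, a map $\pi:Y\to Z$ satisfies the hypotheses of Corollary 4.3 for $H$, and $N=\prod_bG(b)^+$. Let $K=K_j$, with $j$ so large that $K$ and $H$ have the same orbits on $(Z')^5$. We verify those hypotheses for $K$, computing ranks and flats with respect to $K$.

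Condition (2) depends only on orbits of triples, so it holds. The stabilizer $K_b$ has the same orbits on $Y_b^4$ as $G(b)$. In particular, it is transitive on the points and on the two-element subsets of $Y_b$. The finite partition of $Y_b$ into strong types over $b$ therefore has only one part.

Suppose $\operatorname{rk}(y/b)\ge2$ for $y\in Y_b$. By Proposition 3.3, some flat $A$ lies strictly between $\operatorname{acl}(b)$ and $\operatorname{acl}(by)$. Choose $y'\ne y$ in the strong type of $y$ over $A$. Then
$$\operatorname{rk}(y'/by)\le\operatorname{rk}(y/A)<\operatorname{rk}(y/b).$$
By (R2), some $y''\in Y_b$ has $\operatorname{rk}(y''/by)=\operatorname{rk}(y/b)$. The sets $\{y,y'\}$ and $\{y,y''\}$ then have different ranks over $b$, although they are conjugate. This contradiction proves condition (1).

So Corollary 4.3 applies to $K$. The Cameron group it gives on $Y_b$ has the same orbits on quadruples as $G(b)$, and hence equals $G(b)$. Therefore $K^{Z'}\supseteq N$, and (1.1) gives $K^{Z'}=H^{Z'}$.

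**Finite steps.** Let $\pi:Y\to Z$ be the finite-to-one map and put $G=H^Z$. By (5.1), $K_j^{Z'}$ maps onto $G$ for large $j$. It remains to show that its kernel $W_j$ eventually equals the kernel $W$ of $H^{Z'}\to G$.

Suppose not. By Proposition 6.1, there is a single $W_*\subsetneq W$ with $W_j=W_*$ for infinitely many $j$. Choose $w\in W\setminus W_*$ and a finite tuple $x$ from $Y$ with $wx\notin W_*x$. Put $z=\pi(x)$. By Corollary 7.2, there is a finite tuple $z'$ from $Z$ such that $G_{z'}$ lies in every closed finite-index subgroup of $G_z$. The tuple $z'$ does not depend on $j$.

Take a large $j$ with $W_j=W_*$ and put $K'=K_j^{Z'}$. Let $L$ be the setwise stabilizer of the finite set $W_*x$ in $K'_z$. It is closed, has finite index in $K'_z$, and contains $W_*$. By (5.1), its image is a closed finite-index subgroup of $G_z$, and so contains $G_{z'}$. Since $L$ contains the kernel, $K'_{z'}\le L$.

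Thus $K'_{z'}x\subseteq W_*x$. The tuples $(z',x)$ and $(z',wx)$ are therefore $H$-conjugate but not $K_j$-conjugate. This holds for infinitely many $j$, contrary to the hypothesis. ∎

*Proof of Theorem A.* Suppose $M_0\in\mathcal I$, and that $K_1,K_2,\dots$ are distinct closed supergroups of $\operatorname{Aut}(M_0)$. For each $n$, there are finitely many possibilities for the partition of $M_0^n$ into $K_j$-orbits. Pass to a subsequence along which each of these partitions is eventually constant, with value $\mathcal E_n$.

Let $H$ be the group of permutations preserving every class of every $\mathcal E_n$. It is closed and contains $\operatorname{Aut}(M_0)$, so it is the automorphism group of a structure in $\mathcal I$.

If two tuples are $\mathcal E_n$-equivalent, every one-point extension of either is $\mathcal E_{n+1}$-equivalent to an extension of the other, because this holds for $K_j$ with $j$ large. By back-and-forth, $\mathcal E_n$ is exactly the partition into $H$-orbits.

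By Proposition 7.1, $H$ equals its $n$-closure for some $n$. Hence $K_j\le H$ for large $j$. Proposition 7.3 now gives $K_j=H$ for all large $j$. This contradicts the distinctness of the $K_j$. ∎
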